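\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Optimal Entrywise Rates for Sparse Matrix Estimation\\ without a Rank Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of an $n\times n$ matrix $F(u,v)=f(\theta_u,\theta_v)$, with $f$ and $\theta_u\in[0,1]^d$ unknown, when each entry is seen with probability $p$ and with bounded noise. We prove that for $\alpha$-H\"older $f$ the minimax error in the max-norm is of order $\min\{1,(\log n/np)^{\alpha/(2\alpha+d)}\}$. This holds for every $\alpha>0$, $d\ge1$ and $p\in(0,1]$, with no assumption on the rank or spectrum of $f$ and no identifiability assumption. We also give a polynomial-time estimator whose error has one additional term, $(np)^{-\alpha/(2\alpha+2d)}$, and a low-degree lower bound that matches this term up to a constant. For bounded rank and bounded eigenfunctions we obtain the optimal rate $\sqrt{\log n/np}$ uniformly in the eigenvalues.
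\end{abstract}

\section{Introduction}

Suppose that a small random fraction $p$ of the entries of an $n\times n$ matrix $F$ is observed with noise, and that we want an estimate that is accurate at every entry. In a recommendation system, for example, a small mean squared error still allows all predictions for a small community of users to be wrong. A bound in the max-norm excludes this.

In the latent variable model, $F(u,v)=f(\theta_u,\theta_v)$ for unobserved features $\theta_u$. Borgs, Chayes, Shah and Yu \cite{BCSY} showed that an iterative form of collaborative filtering is max-norm consistent in this model even when most pairs of rows share no observed column. They take $f$ to be Lipschitz on $[0,1]^2$ and of finite rank, with bounded eigenfunctions. For any small $\rho>0$, their error is $O(n^{-(\kappa-\rho)/4})$ when $p=n^{-1+\kappa}$, $\kappa<1/2$ and $1/\kappa$ is not an integer. It is $O((\log n)^{-(\kappa-\rho)/4})$ when $p=n^{-1}\log^{1+\kappa}n$ and the eigenvalues are known. The constants depend on the spectrum. We ask what accuracy is possible from smoothness alone.

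\subsection{Summary of Contributions}

Our main result, Theorem \ref{thm:minimax}, determines the minimax max-norm error over every H\"older class at every sampling density, up to a constant factor. For Lipschitz functions on $[0,1]^2$ of arbitrary, possibly infinite, rank, the answer is $(\log n/np)^{1/3}$.

The estimator that attains this rate takes exponential time. Theorem \ref{thm:poly} gives a polynomial-time estimator. In the Lipschitz case its error is $O((\log n/np)^{1/3}+(np)^{-1/4})$, which improves both bounds of \cite{BCSY} and uses none of their spectral hypotheses. Theorem \ref{thm:lowdeg} gives low-degree evidence that this is the best polynomial-time rate.

Theorem \ref{thm:rank} returns to functions that are within $\varepsilon$ of finite rank. Its bound involves neither eigenvalues nor smoothness. It is linear in $\varepsilon$, where the bound of \cite{BCSY} has $\sqrt\varepsilon$.

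\subsection{Related Work}

For low-rank matrices, Abbe, Fan, Wang and Zhong \cite{AFWZ} and Chen et al.\ \cite{CCFMY} obtain entrywise error of order $\sqrt{\log n/np}$, with factors that grow with the condition number. Bhardwaj and Vu \cite{BV} remove the condition number under an eigenvalue gap assumption, and Tran and Vu \cite{TV} remove the gap assumption as well. These results assume low rank.

For smooth $f$, the minimax mean squared error is known from graphon estimation \cite{GLZ,KTV}. Xu \cite{Xu} analyzes a spectral method for that loss, and Luo and Gao \cite{LG} prove low-degree lower bounds for it. Nearest neighbor methods \cite{ZLZ,LSSY,SPD} need no spectral assumption, but they compare rows on commonly observed entries and so need $p\gg n^{-1/2}$. Among them, Sadhukhan, Paul and Dwivedi \cite{SPD} bound individual entries for $\alpha\le1$. The bias term in their bound is at least of order $n^{-\alpha/(4\alpha+2d)}$, which is $n^{-1/6}$ when $\alpha=d=1$. Shah and Yu \cite{SY} give max-norm lower bounds in terms of the size of the eigenfunctions.

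The work closest to our main theorem is that of Feng \cite{Feng}. For fully or almost fully observed matrices, he shows that local PCA can attain Stone's sup-norm regression rate \cite{Stone}. He assumes that a distance between rows, which can be estimated from the data, is bounded below by a power of $\|\theta_u-\theta_v\|$. A general H\"older function has no such property. We show that Stone's rate, with sample size $np$, is attainable without it and cannot be improved.

We use several known tools: minimum distance selection \cite{Yat,DL}, multiplicative weights \cite{LW}, barycentric spanners \cite{AK}, and description length bounds for adaptive queries \cite{Dwork}. The use of candidate lists and of iterative filtering is inspired by robust statistics \cite{CSV,DKK}. The low-degree calculation follows the method for spiked matrices in \cite{KWB}.

\section{Setup}

\subsection{Model and Assumptions}

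We use the observation model of \cite{BCSY}. The features $\theta_1,\dots,\theta_n$ are independent and uniform on $[0,1]^d$. The function $f$ is symmetric with values in $[0,1]$, and $F(u,v)=f(\theta_u,\theta_v)$. Given the features, the variables $Z(u,v)\in[0,1]$, $(u,v)\in[n]^2$, are independent with means $F(u,v)$. Each ordered pair belongs to the observed set $\mathcal E$ independently with probability $p$. Put
\[
Y(u,v)=p^{-1}Z(u,v)\,\mathbf 1\{(u,v)\in\mathcal E\}.
\]
We write $x_u$ and $Y_u$ for row $u$ of $F$ and of $Y$, regarded as column vectors.

\paragraph{Smoothness.} Let $\underline\alpha=\lceil\alpha\rceil-1$. The class $\cH(\alpha,L)$ consists of those $f$ whose partial derivatives of order $\underline\alpha$ exist and are $(\alpha-\underline\alpha)$-H\"older with constant $L$. Thus $\cH(1,L)$ is the class of $L$-Lipschitz functions.

\paragraph{Approximate rank.} For Theorem \ref{thm:rank} only, we assume instead that for some real $\lambda_1,\dots,\lambda_r$ and orthonormal functions $q_1,\dots,q_r$, with $r\ge1$,
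\begin{equation}\label{eq:rank}
\sup_{x,y}\Big|f(x,y)-\sum_{i=1}^r\lambda_iq_i(x)q_i(y)\Big|\le\varepsilon,
\qquad \sup_x\sum_{i=1}^r q_i(x)^2\le\mu .
\end{equation}
If $|q_i|\le B$, as in \cite{BCSY}, we may take $\mu=rB^2$.

\subsection{Goal}

We want to minimize $\|\hat F-F\|_{\max}=\max_{u,v}|\hat F(u,v)-F(u,v)|$. Estimators may be randomized, and they may use $p$ and the class parameters ($\alpha,L,d$, or $\mu$). All estimates are finally clipped to $[0,1]$. Throughout, $n$ is sufficiently large, $\circ$ is the entrywise product, and $\|\cdot\|_*$ is the nuclear norm.

\section{Algorithm}\label{sec:alg}

The estimator is a collaborative filter with signed weights. It has a neighborhood size $m$, a target accuracy $h\le1$, and two constants $k\in\mathbb N$ and $A\ge1$. For $\alpha\le1$ one may take $k=A=1$. Let
\[
\cW=\{b\in\R^n:\|b\|_1\le1,\ \|b\|_\infty\le1/m\},\qquad
\Gamma=\{\gamma\in n^{-1}\mathbb Z^k:\|\gamma\|_1\le A\}.
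\]
We measure vectors by $\|z\|=\max_{b\in\cW}\ip zb$. This is the average of the $m$ largest $|z(v)|$, so $\|z\|\le\|z\|_\infty$. Fix a maximizer $b(z)$, chosen so that $b(-z)=-b(z)$. Ties are always broken by a fixed rule.

\medskip\noindent{\em Weighted Neighbor Algorithm.}
\begin{enumerate}
\item For each $u$, build a list $\cL_u\subset\R^n$ of candidates for $x_u$, without using $Y_u$.
\item Let $\hat x_u$ minimize $\max_{c',c''\in\cL_u}|\ip{Y_u-c}{b(c'-c'')}|$ over $c\in\cL_u$.
\item Let $\hat a_u$ minimize $\|Y^Ta-\hat x_u\|$ over $a\in A\cW$. Output $\hat F(u,v)=\hat a_u^TY\hat a_v$.
\end{enumerate}
We give two ways to carry out step 1 for a fixed $u$.

\subsection{Building Lists by a Tournament}\label{sec:tour}

Let $I_1=\{1,\dots,\lfloor n/2\rfloor\}$ and $I_2=[n]\setminus I_1$. Let $\cA_u$ be the set of vectors in $A\cW\cap(nm)^{-1}\mathbb Z^n$ supported on at most $km$ elements of $I_1\setminus\{u\}$. A {\em hypothesis} is a tuple $H=(a_1,\dots,a_k)\in\cA_u^k$. It proposes the candidates
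\[
V(H)=\Big\{\sum_i\gamma_iY^Ta_i:\gamma\in\Gamma\Big\}.
\]
Say that $c$ {\em beats} $c'$ at row $w$ if $\ip{Y_w-(c+c')/2}{b(c-c')}>0$. Two vectors cannot beat each other.

Give every hypothesis weight one, and let $T=n^{3k^2+6}$. For each $w\in I_2\setminus\{u\}$ in turn, do the following.
\begin{enumerate}
\item[(a)] Draw $T$ hypotheses independently, with probabilities proportional to the current weights. Let $\cP_w$ be the union of their candidate sets.
\item[(b)] A hypothesis $H$ {\em wins} if some element of $V(H)$ beats every element of $\cP_w$ at row $w$. Multiply the weight of each winner by $T/n$.
\end{enumerate}
The list $\cL_u$ consists of all $\sum_i\gamma_ic_i$ with $\gamma\in\Gamma$ and $c_1,\dots,c_k\in\bigcup_w\cP_w$.

\subsection{Building Lists by a Sieve}\label{sec:sieve}

Draw an $n\times n$ matrix $\Xi$ of independent uniform signs, and put $Y'=(1+\Xi)\circ Y$. For $m\le s\le n$ let
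\[
\cW_s=\{b:\|b\|_1\le1,\ \|b\|_2^2\le1/s,\ \|b\|_\infty\le1/(hs)\},\qquad
\|z\|_{(s)}=\max_{b\in\cW_s}\ip zb .
\]
Both $\cW$ and $\cW_s$ are contained in $\cW_m$.

We make one run for each tuple $(w_1,\dots,w_k)$ of distinct rows other than $u$. These rows are the {\em pilots}, and the remaining rows other than $u$ are the {\em members}. A run maintains estimates $c_1,\dots,c_k\in[0,1]^n$ of the pilot rows, initially zero. The following subroutine looks for directions in which $c_i$ is wrong.

\medskip\noindent{\em Sieve for pilot $i$ at scale $s$.} Let $J$ be the set of members. While $|J|\ge m$, perform the following round. Maximize $\sum_{w\in J}\ip{Y'_w-c_i}{X_w}$ over numbers $(a_w)_{w\in J}$ and matrices $X$ with rows $(X_w)_{w\in J}$, subject to
\begin{equation}\label{eq:sdp}
\begin{gathered}
0\le a_w\le1/m,\qquad \sum_wa_w=1,\qquad X_w\in a_w\cW_s,\qquad \|X\|_*\le1/m,\\
|\ip{c_j}{(1-\Xi_w)\circ X_w}|\le ha_w\quad\text{for all }j\le k,\ w\in J.
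\end{gathered}
\end{equation}
Put $g_w=(1-\Xi_w)\circ X_w/a_w\in2\cW_s$, with $g_w=0$ if $a_w=0$. Remove from $J$ the $\lceil hm\rceil$ rows with the largest {\em scores} $\ip{Y_w-c_i}{g_w}$, and record their vectors $g_w$. For a member that is never removed, record zero.

\medskip\noindent{\em One step at scale $s$ with threshold $\vartheta$.}
\begin{enumerate}
\item[(a)] Find $b_1,\dots,b_k\in\cW_s$ such that for every $b\in\cW_s$ there is $\beta\in[-2,2]^k$ with $b-\sum_l\beta_lb_l$ orthogonal to all $c_j$.
\item[(b)] Run the sieve for each pilot. Then sample $\lceil5(n/m)\log n\rceil$ members uniformly and independently. The {\em pool} consists of the vectors $\pm b_l$ and the vectors $g_w/2$ recorded for the sampled members in the $k$ sieves. It is contained in $\cW_s$.
\item[(c)] For each $i$, choose $g$ in the pool to maximize $\ip{Y_{w_i}-c_i}{g}$. Cap this value at $1$ and round it down to a multiple $y$ of $h$. If $y\ge\vartheta$, replace $c_i$ by the projection of $c_i+ysg/2$ onto $[0,1]^n$.
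\end{enumerate}

A run has three phases, with scales $s_1=n$, $s_2=\sqrt{nm}$ and $s_3=m$. Their thresholds are defined by
\[
\rho_0=0,\qquad\vartheta_t=2(h+\rho_{t-1}),\qquad\rho_t=20k(\vartheta_t+13h).
\]
A phase ends at its first step with no update. The run is cut off after $R=\lceil C_k(\sqrt{n/m}+\log(2/h))\rceil$ steps, where $C_k$ is a large constant. The list $\cL_u$ consists of all $\sum_i\gamma_ic_i$, with $\gamma\in\Gamma$ and $(c_1,\dots,c_k)$ the output of a run.

\subsection{A Variant for Approximately Low Rank}\label{sec:lr}

Under \eqref{eq:rank} no lists are needed. Put $\nu=2\mu/n$, and let $Y^{-u}$ be $Y$ without row $u$. Let $P_u$ minimize $\|Y^{-u}(I-P)\|_{\op}$ over symmetric $P$ with $0\preceq P\preceq I$ and all diagonal entries at most $\nu$. Let $\hat a_u$ minimize $\|Y^Ta-P_uY_u\|_2$ subject to $\|a\|_2^2\le\nu$. Output $\hat F(u,v)=\hat a_u^TY\hat a_v$.

\subsection{Computational Complexity}

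As usual, we count solving a semidefinite program of polynomial size as a polynomial-time operation. For part (a) of a sieve step we use a result of Awerbuch and Kleinberg \cite{AK}. Given a linear optimization oracle for a compact subset of $\R^k$, one can find, with polynomially many calls, $k$ of its points that represent all its points with coefficients in $[-2,2]$. We apply this to $\{(\ip{c_j}{b})_{j\le k}:b\in\cW_s\}$. Hence, for fixed $k$ and $A$, the sieve estimator runs in polynomial time. So does the variant of Section \ref{sec:lr}. The tournament takes exponential time.

\section{Results}

\subsection{$f$ is H\"older}

Fix $\alpha,L>0$ and $d\ge1$. In this subsection, $c$ and $C$ are positive constants that depend only on them. Define
\[
\delta_*=\min\Big\{1,\Big(\frac{\log n}{np}\Big)^{\frac{\alpha}{2\alpha+d}}\Big\},\qquad
\delta_{\rm c}=(np)^{-\frac{\alpha}{2\alpha+2d}}.
\]

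\begin{theorem}\label{thm:minimax}
For every $p\in(0,1]$ and $f\in\cH(\alpha,L)$, the tournament estimator satisfies $\|\hat F-F\|_{\max}\le C\delta_*$ with probability $1-O(n^{-2})$. Conversely, there is $f\in\cH(\alpha,L)$ for which, with Bernoulli observations, every estimator has error at least $c\delta_*$ with probability at least $1/2$. Hence
\[
c\,\delta_*\le\inf_{\hat F}\ \sup\ \E\|\hat F-F\|_{\max}\le C\delta_*,
\]
where the supremum is over $f\in\cH(\alpha,L)$ and all admissible noise distributions.
\end{theorem}

\begin{theorem}\label{thm:poly}
For every $p\in(0,1]$ and $f\in\cH(\alpha,L)$, the sieve estimator satisfies $\|\hat F-F\|_{\max}\le C(\delta_*+\delta_{\rm c})$ with probability $1-O(n^{-2})$.
\end{theorem}

For Bernoulli observations, encode the data as $D(u,v)=(2Z(u,v)-1)\mathbf 1\{(u,v)\in\mathcal E\}$. Let $\Prb_0$ be the law of $D$ when $f\equiv1/2$.

\begin{theorem}\label{thm:lowdeg}
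Let $np\ge1$. There is $f\in\cH(\alpha,L)$ such that $\max_{u,v}|F(u,v)-1/2|\ge c\delta_{\rm c}$ with probability $1-o(1)$, and yet every polynomial $g$ of degree at most $n^{\alpha/(\alpha+d)}$ satisfies
\[
|\E_fg(D)-\E_0g(D)|\le\tfrac1{10}\sqrt{\operatorname{Var}_0g(D)}.
\]
\end{theorem}

\subsection{$f$ has $\varepsilon$-approximate rank $r$}

\begin{theorem}\label{thm:rank}
Assume \eqref{eq:rank}. For every $p\in(0,1]$, with probability $1-O(n^{-2})$ the estimator of Section \ref{sec:lr} satisfies
\[
\|\hat F-F\|_{\max}\le C\Big(\sqrt{\frac{\mu(\mu+\log n)}{np}}+\mu\varepsilon\Big),
\]
where $C$ is an absolute constant. For $\varepsilon=0$ and $2\le\mu\le\log n$, this rate, capped at one, is minimax over the functions satisfying \eqref{eq:rank}.
\end{theorem}

\subsection{Discussion}

Uniform max-norm consistency over $\cH(\alpha,L)$ is possible exactly when $np/\log n\to\infty$, and it is then possible in polynomial time. The sieve attains the minimax rate when $np\le(\log n)^{2+2\alpha/d}$.

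For denser data there appears to be a computational gap. An estimator with error $o(\delta_{\rm c})$ would distinguish the two models of Theorem \ref{thm:lowdeg}, which polynomials of degree $n^{\alpha/(\alpha+d)}$ fail to separate. This is standard evidence of hardness \cite{KWB}, but it is not a lower bound against all efficient algorithms. We also make no claim that the sieve is practical.

\section{Proof Outline and Analysis of Weighted Neighbors}\label{sec:outline}

The analysis rests on two properties. The first says that every row is nearly a combination of $k$ other rows, in many different ways.

\begin{property}[Local Representation]\label{p:rep}
The set $[n]$ can be partitioned into cells. Each cell $Q$ contains disjoint sets $S_1,\dots,S_k$, each with at least $2m$ elements in $I_1$ and at least $2m$ in $I_2$. For all $(w_1,\dots,w_k)\in S_1\times\dots\times S_k$ and $w\in Q$ there is $\gamma\in\Gamma$ with
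\[
\Big\|x_w-\sum_i\gamma_ix_{w_i}\Big\|_\infty\le h .
\]
If $w\in S_i$, then $\gamma$ can be chosen so that also $\|\gamma-e_i\|_1\le1/(40k)$.
\end{property}

Averaging this representation over $m$ disjoint tuples in $I_1\setminus\{u\}$ gives the following consequence:
\begin{equation}\label{eq:self}
\text{for all $u,w$ there is $a\in\cA_u$ with }\|Fa-x_w\|_\infty\le h.
\end{equation}

In this section and in Sections \ref{sec:ptour} and \ref{sec:psieve}, we condition on features for which Property \ref{p:rep} holds, and we assume
\begin{equation}\label{eq:budget}
h\le1,\qquad mph^2\ge C_0\log n .
\end{equation}
In particular $hm\ge1$ and $m\ge2$. In these sections, $c$ and $C$ as constants depend only on $k$ and $A$. They never depend on $C_0$, which is chosen last and is sufficiently large. ``With high probability'' means with probability $1-O(n^{-3})$.

Lemma \ref{lem:conc} in the appendix gives two noise bounds. For fixed $w$ and $b\in\cW_m$,
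\begin{equation}\label{eq:row}
\Prb\big(|\ip{Y_w-x_w}{b}|>h\big)\le2e^{-mph^2/3}.
\end{equation}
Also, with high probability,
\begin{equation}\label{eq:block}
|a^T(Y-F)b|\le h\quad\text{for all }a,b\in\cW .
\end{equation}
By \eqref{eq:self} and \eqref{eq:block}, one of the $n^{O(m)}$ vectors $Y^Ta$, $a\in\cA_u$, is close to $x_u$. However, \eqref{eq:row} lets a single row choose among only $n^{O(1)}$ candidates. The main difficulty is to shorten the list while losing only a constant factor in accuracy.

\begin{property}[Good Lists]\label{p:list}
For each $u$, the list $\cL_u$ is independent of $Y_u$ and has at most $n^C$ elements. With high probability it contains a vector $c^*$ with $\|c^*-x_u\|\le Ch$.
\end{property}

\begin{lemma}\label{lem:main}
Under Properties \ref{p:rep} and \ref{p:list} and condition \eqref{eq:budget}, $\|\hat F-F\|_{\max}\le Ch$ with probability $1-O(n^{-2})$.
\end{lemma}

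\begin{proof}
With probability $1-O(n^{-2})$, the bound \eqref{eq:block} holds and every list contains its vector $c^*$. By independence and \eqref{eq:row}, we may also assume that $|\ip{Y_u-x_u}{b(c'-c'')}|\le h$ for all $u$ and all $c',c''\in\cL_u$.

The objective of step 2 is then at most $Ch$ at $c^*$, and hence at $\hat x_u$. Applying both bounds to the direction $b(\hat x_u-c^*)$ gives $\|\hat x_u-c^*\|\le Ch$. Thus $\|\hat x_u-x_u\|\le Ch$.

By \eqref{eq:self} there is $a_u\in A\cW$ with $\|Fa_u-x_u\|_\infty\le h$. By \eqref{eq:block}, $\|Y^Ta-Fa\|\le Ah$ for all $a\in A\cW$. Comparing $\hat a_u$ with $a_u$ in step 3 therefore gives $\|F\hat a_u-x_u\|\le Ch$. All the weight vectors lie in $A\cW$ and $F$ is symmetric, so each approximation in the following chain has error at most $Ch$:
\[
\hat a_u^TY\hat a_v\approx\hat a_u^TF\hat a_v\approx\ip{x_u}{\hat a_v}\approx a_u^TF\hat a_v\approx\ip{a_u}{x_v}=(Fa_u)(v)\approx F(u,v).\qedhere
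\]
\end{proof}

The next two lemmas are proved in Sections \ref{sec:ptour} and \ref{sec:psieve}.

\begin{lemma}\label{lem:tour}
Under Property \ref{p:rep} and \eqref{eq:budget}, the tournament lists have Property \ref{p:list}.
\end{lemma}

\begin{lemma}\label{lem:sieve}
Under Property \ref{p:rep}, the sieve lists have Property \ref{p:list} if $h\le1$ and
\begin{equation}\label{eq:budget2}
mph^2\ge C_0\big(n/m+\log^2(2/h)+\log n\big).
\end{equation}
\end{lemma}

\section{Extensions}

These lemmas use the latent variable model only through Property \ref{p:rep}. For example, suppose that there are finitely many latent types, each of probability at least $\pi$, and that $f$ is arbitrary. Take the types as cells, with $k=A=1$, $m=\lfloor n\pi/10\rfloor$ and $h^2=C_0\log n/(mp)$. Whenever $h\le1$, Chernoff's bound gives Property \ref{p:rep} with high probability. The tournament then has error $O(\sqrt{\log n/(n\pi p)})$, with no separation between the types and no further dependence on their number.

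\section{Proofs for Theorems \ref{thm:minimax}--\ref{thm:rank}}

\subsection{Upper Bounds in Theorems \ref{thm:minimax} and \ref{thm:poly}}

{\em Choice of parameters.} Let $k$ be the dimension of the space of polynomials of degree at most $\underline\alpha$ on $\R^d$. Choose $k$ points of $(0,1)^d$ at which interpolation by such polynomials is unique. By continuity, there are a constant $A$ and disjoint cubes $U_1,\dots,U_k\subset(0,1)^d$ around these points, of common volume $v_0$, with the following property. For any nodes $t_i\in U_i$, interpolation is unique, and the vector $\phi(t)\in\R^k$ of Lagrange polynomials satisfies
\[
\|\phi(t)\|_1\le A\ \text{ on }[0,1]^d,\qquad\|\phi(t)-e_i\|_1\le1/(80k)\ \text{ on }U_i .
\]
The numbers $k,A,v_0$ depend only on $\alpha$ and $d$.

Let $\delta=\delta_*$ for the tournament and $\delta=\delta_*+\delta_{\rm c}$ for the sieve. Let $C_1>1$ be a large constant. If $C_1\delta>1$, output the constant $1/2$, which satisfies the claimed bound. Otherwise set
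\[
N=\lceil\delta^{-1/\alpha}\rceil,\qquad m=\lfloor v_0n/(10N^d)\rfloor,\qquad h=C_1N^{-\alpha}\le C_1\delta\le1 .
\]
Since $N\le2n^{1/(2\alpha+d)}$, the number $m$ is at least a positive power of $n$, and $k/n=o(h)$.

\medskip\noindent{\em Property \ref{p:rep}.} Divide $[0,1]^d$ into $N^d$ cubes of side $1/N$. A cell consists of the rows whose features lie in one cube. Let $S_i$ consist of those in the rescaled copy of $U_i$. Each of $|S_i\cap I_1|$ and $|S_i\cap I_2|$ has mean at least $4m$. By Chernoff's bound, with high probability all these counts are at least $2m$.

On each cube, Taylor's theorem approximates $f(\cdot,y)$ by a polynomial of degree at most $\underline\alpha$ with error $O(LN^{-\alpha})$, uniformly in $y$. Take the rescaled features of $w_1,\dots,w_k$ as nodes. Evaluate $\phi$ at the rescaled feature of $w$, and round its coordinates toward zero to obtain $\gamma\in\Gamma$. Interpolation reproduces polynomials, so
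\[
\Big\|x_w-\sum_i\gamma_ix_{w_i}\Big\|_\infty\le O\big((1+A)LN^{-\alpha}\big)+k/n\le h
\]
for large $C_1$. If $w\in S_i$, then $\|\gamma-e_i\|_1\le1/(80k)+k/n\le1/(40k)$.

\medskip\noindent{\em Concluding the proofs.} With constants $c,C$ independent of $C_1$, we have $mph^2\ge cC_1^2\,np\,N^{-(2\alpha+d)}$. As $N\le2\delta_*^{-1/\alpha}$ and $\delta_*<1$, this is at least $cC_1^2\log n$. Hence \eqref{eq:budget} holds for large $C_1$. For the sieve we also have $N\le2\delta_{\rm c}^{-1/\alpha}$, so $mph^2\ge cC_1^2N^d$. Since $n/m+\log^2(2/h)\le CN^d$, condition \eqref{eq:budget2} holds as well. Lemmas \ref{lem:main}--\ref{lem:sieve} give both upper bounds. The bound in expectation follows because the error is at most one and $\delta_*\ge n^{-1/2}$. \qed

\subsection{Lower Bound in Theorem \ref{thm:minimax}}\label{sec:lower}

\begin{lemma}\label{lem:fano}
Fix $\beta>0$. Let $\psi:[0,1]^d\to[-1,1]$ be such that $\psi(\theta_1)$ has a symmetric law,
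\[
\Prb(\psi(\theta_1)\ne0)\le\pi,\qquad n\,\Prb(|\psi(\theta_1)|=1)\ge n^\beta .
\]
Let $f(x,y)=1/2+\eta\psi(x)\psi(y)$, where $0<\eta\le1/4$ and $np\pi\eta^2\le\beta\log n/500$. With Bernoulli observations, every estimator has $\Prb(\|\hat F-F\|_{\max}\ge\eta)\ge1/2$.
\end{lemma}

\begin{proof}
Condition on all the numbers $|\psi(\theta_u)|$. With probability $1-o(1)$, at most $2n\pi$ of them are nonzero, and $S=\{u:|\psi(\theta_u)|=1\}$ has at least $n^\beta/2$ elements. The signs of the nonzero values are independent and uniform. Generate them by drawing uniform signs $\sigma$ and then flipping the sign at a uniform index $j\in S$. Reveal $\sigma$ to the estimator.

The $|S|$ possible matrices are at pairwise max-distance at least $2\eta$, so an error below $\eta$ identifies $j$. Each differs from the unflipped matrix in at most $4n\pi$ entries. Each such entry contributes at most $p(2\eta)^2/(3/16)\le22p\eta^2$ to the Kullback--Leibler divergence. The mutual information between $j$ and the data is thus at most $88np\pi\eta^2\le0.18\beta\log n$. By Fano's inequality, $j$ is misidentified with probability at least $3/4$.
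\end{proof}

Fix a smooth $\psi_0:\R^d\to[-1,1]$ that is supported in $(0,1)^d$, is odd under $x_1\mapsto1-x_1$, and equals one on an open set. For $0<\ell\le1$ put
\begin{equation}\label{eq:bump}
\psi(x)=\psi_0(x/\ell),\qquad\eta=c_0\ell^\alpha,\qquad f(x,y)=1/2+\eta\psi(x)\psi(y).
\end{equation}
By scaling, $f\in\cH(\alpha,L)$ if $c_0=c_0(\alpha,L,d)$ is small. Take $\ell=\delta_*^{1/\alpha}$ and $\pi=\ell^d$. Then $np\pi\eta^2\le c_0^2\log n$ and $n\ell^d\ge n^{2\alpha/(2\alpha+d)}$. For small $c_0$, Lemma \ref{lem:fano} applies with $\beta=\alpha/(2\alpha+d)$ and gives the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:lowdeg}}

Use \eqref{eq:bump} with $\ell=\delta_{\rm c}^{1/\alpha}$, and put $V=n\ell^{2d}$. Then $V\ge n^{\alpha/(\alpha+d)}$ and $p\eta^2V=c_0^2$. Since $n\ell^d\to\infty$, we have $\max_{u,v}|F(u,v)-1/2|=\eta=c_0\delta_{\rm c}$ with probability $1-o(1)$.

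Write $\psi_u=\psi(\theta_u)$. The likelihood ratio with respect to $\Prb_0$ is
\[
\E_\theta\prod_{u,v}\big(1+2\eta\psi_u\psi_vD(u,v)\big)=\sum_{G\subset[n]^2}(2\eta)^{|G|}M_GD_G,
\]
where $M_G=\E\prod_{(u,v)\in G}\psi_u\psi_v$ and $D_G=\prod_{(u,v)\in G}D(u,v)$. Under $\Prb_0$ the $D_G$ are orthogonal with $\E_0D_G^2=p^{|G|}$. Moreover, $D_G$ is orthogonal to all polynomials of degree less than $|G|$.

Let $\psi'$ be an independent copy of $(\psi_u)$, and put $S=\sum_u\psi_u\psi'_u$. Every term in the expansion of $\E S^{2j}$ is a square, so $\sum_{|G|=j}M_G^2\le\E S^{2j}/j!$. By Cauchy--Schwarz, for $\deg g\le V$,
\[
|\E_fg-\E_0g|^2\le\operatorname{Var}_0(g)\sum_{1\le j\le V}\frac{(4p\eta^2)^j}{j!}\,\E S^{2j}.
\]
The summands of $S$ are symmetric, bounded by one, and have variance at most $\ell^{2d}$. Hence $\E\cosh(tS)\le e^{Vt^2}$ for $|t|\le1$. Taking $t^2=j/V$ gives $\E S^{2j}\le(2j)!\,(eV/j)^j$. As $(2j)!/j!\le(2j)^j$, the sum is at most $\sum_{j\ge1}(8ec_0^2)^j$. This is below $1/100$ for small $c_0$. \qed

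\subsection{Proof of Theorem \ref{thm:rank}}

We may assume that $np\ge C\mu\log n$, since otherwise the bound is trivial. Let $Q$ be the $r\times n$ matrix with columns $\mathbf q_u=(q_i(\theta_u))_{i\le r}$. Put $F_0=Q^T\operatorname{diag}(\lambda_i)Q$ and $G_u=\sum_{w\ne u}\mathbf q_w\mathbf q_w^T$. Orthonormality gives $1\le r\le\mu$. By the matrix Chernoff bound \cite{Tropp}, $G_u\succeq(n/2)I$ fails with probability at most $re^{-cn/\mu}$. Condition on features for which it holds for every $u$.

Define $a_u(w)=\mathbf q_w^TG_u^{-1}\mathbf q_u$ for $w\ne u$, and $a_u(u)=0$. Then $\|a_u\|_2^2\le\nu$ and $F_0a_u=F_0e_u$. The projection $\Pi=Q^T(QQ^T)^{-1}Q$ is feasible in the program for $P_u$, and $F_0\Pi=F_0$.

By \eqref{eq:bvh} in the appendix, with high probability $\|Y-F_0\|_{\op}\le\lambda:=C\sqrt{n/p}+n\varepsilon$. Comparing $P_u$ with $\Pi$ gives $\|F_0^{-u}(I-P_u)\|_{\op}\le2\lambda$. Since $a_u(u)=0$, it follows that
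\[
\|(I-P_u)F_0e_u\|_2=\|(I-P_u)F_0a_u\|_2\le2\lambda\sqrt\nu .
\]
The matrix $P_u$ is independent of $Y_u$, and its columns have norm at most $\sqrt\nu$. Apply \eqref{eq:tal} to $P_u(Y_u-x_u)$. Its second moment is at most $2\mu/p$, and we may take $\sigma^2=1/p$ and $K=\sqrt\nu/p$. Using $np\ge\mu\log n$, we get $\|P_u(Y_u-x_u)\|_2\le C\sqrt{(\mu+\log n)/p}$ with high probability. Also $\|x_u-F_0e_u\|_2\le\varepsilon\sqrt n\le\lambda\sqrt\nu$. So, with probability $1-O(n^{-2})$, for all $u$,
\[
\|P_uY_u-F_0e_u\|_2\le C\Delta,\qquad\Delta:=\lambda\sqrt\nu+\sqrt{(\mu+\log n)/p}.
\]
Comparing $\hat a_u$ with $a_u$ now gives $\|F_0(\hat a_u-a_u)\|_2\le C\Delta$. Since $a_u^TF_0a_v=F_0(u,v)$,
\[
|\hat a_u^TY\hat a_v-F(u,v)|\le\lambda\nu+C\Delta\sqrt\nu+\varepsilon ,
\]
which is the stated bound.

For the lower bound, put $\pi=1/(\mu-1)$. Let $\psi$ equal $1$ and $-1$ on two sets of measure $\pi/2$, and zero elsewhere. The function in Lemma \ref{lem:fano} then satisfies \eqref{eq:rank} with $\varepsilon=0$, $q_1=1$ and $q_2=\psi/\sqrt\pi$. Apply that lemma with $\beta=1/2$ and $\eta=c\min\{1,\sqrt{\mu\log n/(np)}\}$. \qed

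\section{Proving that the tournament lists are good}\label{sec:ptour}

We prove Lemma \ref{lem:tour}. No hypothesis can win often, but the correct hypothesis wins whenever the sampled candidates are all far from the current row. So the sampled candidates must be close to most rows.

The construction does not use $Y_u$. Also $|\Gamma|\le n^{2k}$, so $|\cL_u|\le|\Gamma|(nT|\Gamma|)^k\le n^C$. It remains to find a good element of $\cL_u$.

\medskip\noindent{\em No hypothesis wins $m$ times.} Condition on $Y$ and on the weights before row $w$. Draw $T+1$ independent hypotheses from these weights. At most one of them wins against the other $T$, because two winners would contain vectors that beat each other. By exchangeability, the expected fraction of the weight held by the winners at $w$ is at most $1/(T+1)$. So the expected total weight grows by a factor of at most $1+1/n$ per row.

The initial total weight is $|\cA_u|^k\le(n(2An+1))^{k^2m}\le n^{3k^2m}$. By Markov's inequality, with high probability the final total is at most $n^{3k^2m+3}$. A hypothesis that won $m$ times would have weight at least $(T/n)^m=n^{(3k^2+5)m}$, which is larger.

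\medskip\noindent{\em The correct hypothesis.} Let $Q$ be the cell of $u$, and fix $w_i\in S_i$ for each $i$. By \eqref{eq:self}, choose $a_i\in\cA_u$, depending only on the features, with $\|Fa_i-x_{w_i}\|_\infty\le h$. Put $H^*=(a_1,\dots,a_k)$. For $w\in Q$, take $\gamma$ from Property \ref{p:rep} and put $c_w=\sum_i\gamma_iY^Ta_i\in V(H^*)$. On the event \eqref{eq:block},
\[
\|c_w-x_w\|\le\Delta_0:=(A^2+A+1)h .
\]
Let $w\in Q\cap I_2\setminus\{u\}$. The vector $c_w$ and the set $\cP_w$ depend only on rows in $I_1$, on earlier rows of $I_2$, and on the random draws. They are therefore independent of $Y_w$. By \eqref{eq:row} and a union bound, with high probability
\[
|\ip{Y_w-x_w}{b(c_w-c')}|\le h\quad\text{for all such $w$ and all }c'\in\cP_w .
\]
On these events,
\[
\ip{Y_w-(c_w+c')/2}{b(c_w-c')}\ge\tfrac12\|c_w-c'\|-\Delta_0-h .
\]
So if $H^*$ does not win at $w$, some $c'\in\cP_w$ has $\|c_w-c'\|\le2(\Delta_0+h)$, and hence $\|c'-x_w\|\le Ch$.

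\medskip\noindent{\em Concluding the proof.} Each set $S_i\cap I_2\setminus\{u\}$ has at least $m$ elements, so it contains a row $w_i'$ at which $H^*$ does not win. Choose $c_i'\in\cP_{w_i'}$ with $\|c_i'-x_{w_i'}\|\le Ch$. Property \ref{p:rep}, applied to $u$ and the tuple $(w_1',\dots,w_k')$, gives $\gamma\in\Gamma$ with $\|\sum_i\gamma_ic_i'-x_u\|\le Ch$. This vector belongs to $\cL_u$. \qed

\section{Proving that the sieve lists are good}\label{sec:psieve}

We prove Lemma \ref{lem:sieve}. The list does not use $Y_u$ and has at most $n^k|\Gamma|$ elements. Fix pilots $w_i\in S_i\setminus\{u\}$ in the cell of $u$, and write $z_i=x_{w_i}-c_i\in[-1,1]^n$. By Property \ref{p:rep}, it suffices to show that with high probability this run ends with $\|z_i\|\le Ch$ for all $i$.

\subsection{Accuracy of the Adaptive Measurements}

\begin{lemma}\label{lem:honest}
With high probability the following hold throughout the run.
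\begin{enumerate}
\item[(i)] Every score of a member $w$ is within $2h$ of $\ip{x_w-c_i}{g_w}$.
\item[(ii)] Every value $\ip{Y_{w_i}-c_i}{g}$ computed for a pilot is within $h$ of $\ip{z_i}{g}$.
\item[(iii)] The matrices $Y'-F$, $\Xi\circ F$ and $\Xi$ have operator norm at most $mh/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $np\ge\log n$, \eqref{eq:bvh} bounds the three norms by $C\sqrt{n/p}$. By \eqref{eq:budget2} this is at most $mh/k$, which proves (iii).

Fix a member $w$. Call the entries $Y(w,v)$ with $\Xi(w,v)=-1$ its {\em private} entries. Condition on all the other entries and on all the randomness of the algorithm, including $\Xi$. The private entries do not occur in $Y'$. They affect the run only through the round, if any, in which $w$ is removed in each sieve. Indeed, once we know whether $w$ is removed in a round, the other scores determine which other rows are removed. Call this information the transcript of $w$. There are at most $(n/(hm)+1)^{kR}$ transcripts.

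For a pilot, call its whole row private and condition in the same way. Its transcript states, for each step, either that there is no update, or the value $y$ and the position of $g$ in the pool. There are at most $(Cn\log n/(hm))^R$ transcripts.

In both cases the logarithm of the number of transcripts is at most
\[
CR\big(\log(2n/m)+\log(2/h)+\log\log n\big)\le C\big(n/m+\log^2(2/h)+\log n\big).
\]
A transcript determines the at most $n^C$ vectors against which the row is measured. These vectors are supported on the private entries. They lie in $2\cW_m$ for a member and in $\cW_m$ for a pilot. Apply \eqref{eq:row} and take a union bound over vectors, transcripts and rows. By \eqref{eq:budget2}, this proves (i) and (ii).
\end{proof}

\subsection{Finding a Direction of Error}

\begin{lemma}\label{lem:pool}
With high probability the following holds at every step. Let $s$ be the scale, let $\Delta=\max_j\|z_j\|_{(s)}$, and let $i$ be the first index attaining this maximum. Then the pool contains $g$ with $\ip{z_i}{g}\ge\Delta/(20k)-11h$.
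\end{lemma}

\begin{proof}
Work on the event of Lemma \ref{lem:honest}. Choose $b\in\cW_s$ with $\ip{z_i}{b}=\Delta$. By part (a) of the step, we can write $b=(2k+1)b^*+\sum_l\beta_lb_l$, where $|\beta_l|\le2$ and $b^*\in\cW_s$ is orthogonal to every $c_j$. If some $|\ip{z_i}{b_l}|\ge\Delta/(5k)$, we are done. Otherwise
\[
\sigma:=\ip{z_i}{b^*}\ge\Delta/(5k).
\]

{\em Nearby rows agree with the pilot.} Let $S=S_i\setminus\{u,w_i\}$. It consists of at least $3m$ members. Suppose that $g\in2\cW_s$ and $|\ip{c_j}{g}|\le h$ for all $j$. Then $|\ip{x_{w_j}}{g}|\le h+2\Delta$ for all $j$. So the last part of Property \ref{p:rep} gives, for $w\in S$,
\begin{equation}\label{eq:twin}
|\ip{x_w-x_{w_i}}{g}|\le2h+\frac{h+2\Delta}{40k}\le\tau:=3h+\frac{\Delta}{20k}.
\end{equation}
This applies to $b^*$ and to every vector $g_w$ produced by \eqref{eq:sdp}.

{\em The program has a large value.} Consider a round of the sieve for pilot $i$ that begins with $|S\cap J|\ge2m$. We have
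\[
\ip{c_j}{(1-\Xi_w)\circ b^*}=-\big(\Xi(c_j\circ b^*)\big)(w),\qquad\|\Xi(c_j\circ b^*)\|_2^2\le mh^2/k^2 .
\]
So at most $m$ rows $w$ have $|\ip{c_j}{(1-\Xi_w)\circ b^*}|>h$ for some $j$. Let $a$ be uniform on $m$ other rows of $S\cap J$. Then $X=a(b^*)^T$ is feasible, since $\|X\|_*=\|a\|_2\|b^*\|_2\le1/m$. By \eqref{eq:twin} and (iii), its objective value is at least $\sigma-\tau-h$.

Now let $(a,X)$ be the optimizer, and put $v_w=\ip{x_w-c_i}{g_w}\in[-2,2]$. Extending $X$ by zero rows, we have
\[
\sum_wa_wv_w=\ip{X}{Y'-\mathbf 1c_i^T}-\ip{X}{Y'-F}-\ip{X}{\Xi\circ F}+\ip{X}{\Xi\operatorname{diag}(c_i)} .
\]
By (iii) and $\|X\|_*\le1/m$, each of the last three terms has absolute value at most $h$. Hence $\sum_wa_wv_w\ge\sigma-\tau-4h$.

{\em Removed rows record useful vectors.} Let $w$ be removed in this round. By (i), every row $w'$ that stays has $v_{w'}\le v_w+4h$. The removed rows have $v_{w'}\le v_w+4$ and total $a$-weight at most $\lceil hm\rceil/m\le2h$. Therefore $\sum_{w'}a_{w'}v_{w'}\le v_w+12h$, and so $v_w\ge\sigma-\tau-16h$. If $w\in S$, then \eqref{eq:twin} gives
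\begin{equation}\label{eq:useful}
\ip{z_i}{g_w/2}\ge\tfrac12(\sigma-2\tau-16h)\ge\frac{\Delta}{20k}-11h .
\end{equation}
The sieve continues until $|J|<m$. So at least $|S|-2m\ge m$ elements of $S$ are removed in rounds of the kind just considered, and they all satisfy \eqref{eq:useful}.

The members are sampled after the sieves finish. The probability that at least $m$ members satisfy \eqref{eq:useful} and the sample misses them all is at most $n^{-5}$. A union bound over the at most $R\le n$ steps completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sieve}}

Work on the events of Lemmas \ref{lem:honest} and \ref{lem:pool}. At each step, the largest of the pilots' values $y$ is at least $\Delta/(20k)-13h$. So when phase $t$ ends,
\begin{equation}\label{eq:end}
\max_i\|z_i\|_{(s_t)}\le\rho_t .
\end{equation}
For $t=3$ this gives $\|z_i\|\le\|z_i\|_{(m)}\le\rho_3\le Ch$, as required. It remains to show that the three phases end before the cutoff.

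Let $x^*\in[0,1]^n$ satisfy $\|x^*-x_{w_i}\|_\infty\le\rho_{t-1}$. At an update of $c_i$ in phase $t$,
\[
\ip{x^*-c_i}{g}\ge y-h-\rho_{t-1}\ge y/2 .
\]
We have $\|g\|_2^2\le1/s_t$, and projection onto $[0,1]^n$ does not increase the distance to $x^*$. Hence
\begin{equation}\label{eq:drop}
\text{the update decreases }\|x^*-c_i\|_2^2\text{ by at least }y^2s_t/4 .
\end{equation}

{\em Phase 1.} Take $x^*=x_{w_i}$, and put $\Phi=\sum_i\|z_i\|_2^2$. Initially $\Phi\le kn$. Lemma \ref{lem:soft} with $\rho=\Delta+h$ gives $\Phi\le4kn(\Delta+h)^2$. In a step with an update, the largest $y$ is at least $\max\{2h,\Delta/(20k)-13h\}\ge c(\Delta+h)$. By \eqref{eq:drop}, $\Phi$ then decreases by at least $\max\{c\Phi,h^2n\}$. So this phase has at most $C\log(2/h)$ steps.

{\em Phases 2 and 3.} At the start of phase $t$, apply Lemma \ref{lem:soft} to $z_i$, using \eqref{eq:end} for phase $t-1$. Put $x^*=c_i+z_i'$. Each coordinate of $x^*$ lies between those of $c_i$ and $x_{w_i}$, so $x^*\in[0,1]^n$. Moreover,
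\[
\|x^*-x_{w_i}\|_\infty\le\rho_{t-1},\qquad\|x^*-c_i\|_2^2\le\rho_{t-1}^2s_{t-1}.
\]
Every update in this phase has $y\ge2\rho_{t-1}$. By \eqref{eq:drop}, pilot $i$ makes at most $s_{t-1}/s_t=\sqrt{n/m}$ updates. So the phase has at most $k\sqrt{n/m}+1$ steps.

The total number of steps is less than $R$ when $C_k$ is large. \qed

\appendix
\section{Proof of Extra Lemmas}

We quote two published inequalities, in which $C$ is absolute. First, let $G$ be an $n\times n$ matrix of independent centered entries, bounded by $K$ and with variances at most $\sigma^2$. By \cite[Corollary 3.12 and Remark 3.13]{BvH}, applied to the symmetric dilation of $G$, with probability at least $1-n^{-3}$,
\begin{equation}\label{eq:bvh}
\|G\|_{\op}\le C\big(\sigma\sqrt n+K\sqrt{\log n}\big).
\end{equation}
Second, let $S$ be a sum of independent centered vectors of Euclidean norm at most $K$, and suppose that $\E SS^T\preceq\sigma^2I$. By Talagrand's inequality in the form of \cite{Bous}, with probability at least $1-n^{-3}$,
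\begin{equation}\label{eq:tal}
\|S\|_2\le C\big(\E\|S\|_2+\sigma\sqrt{\log n}+K\log n\big).
\end{equation}

\begin{lemma}\label{lem:conc}
Under \eqref{eq:budget}, inequality \eqref{eq:row} holds, and \eqref{eq:block} holds with high probability.
\end{lemma}

\begin{proof}
The entries of $Y-F$ are independent and centered. Their absolute values and their variances are at most $1/p$. For $b\in\cW_m$, the sum $\ip{Y_w-x_w}{b}$ has variance at most $1/(mp)$ and terms bounded by $1/(hmp)$. Bernstein's inequality gives \eqref{eq:row}.

It suffices to check \eqref{eq:block} at extreme points of $\cW$. Each has exactly $m$ nonzero entries, equal to $\pm1/m$, so there are at most $(2n)^{2m}$ pairs. For each pair, the variance and the terms of $a^T(Y-F)b$ are bounded by $1/(m^2p)$. By Bernstein's inequality, the failure probability is at most $2(2n)^{2m}e^{-m^2ph^2/3}\le n^{-3}$.
\end{proof}

\begin{lemma}\label{lem:soft}
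Let $z\in[-1,1]^n$ and $\|z\|_{(s)}\le\rho$, where $\rho\ge h$. Define $z'(v)=\operatorname{sign}(z(v))(|z(v)|-\rho)_+$. Then $\|z-z'\|_\infty\le\rho$ and $\|z'\|_2\le\rho\sqrt s$.
\end{lemma}

\begin{proof}
The first bound is immediate. Suppose that the second fails, and put $K=\max\{\|z'\|_1,\sqrt s\|z'\|_2\}$. Then $K>hs$, so $z'/K\in\cW_s$. But $\ip{z}{z'}=\rho\|z'\|_1+\|z'\|_2^2>\rho K$, which contradicts $\|z\|_{(s)}\le\rho$.
\end{proof}

\end{document}
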